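\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\F{\mathbb F}
\def\GL{\mathrm{GL}}
\def\B{\mathrm{B}}
\def\Bcal{\mathcal{B}}
\def\Ocal{\mathcal{O}}
\def\Pcal{\mathcal{P}}
\def\Qcal{\mathcal{Q}}

\begin{document}

\title[A short proof of the basis theorem for the Borel subgroup]{A short proof of the Ha--Hai--Nghia basis theorem for the Borel subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ha, Hai and Nghia proved the Lewis--Reiner--Stanton conjecture for the Borel subgroup of $\GL_n(\F_q)$ by exhibiting a basis of its invariants in $\F_q[x_1,\ldots,x_n]/(x_1^{q^m},\ldots,x_n^{q^m})$. The basis is built by iterating operators $\delta_a$ that involve division by a determinant, and the hardest step is to show that its members are polynomials. We give a short, self-contained proof of their theorem. Polynomiality is deduced from the identity $\delta_{a+1}\delta_a=0$ and a single column operation, with no formula for the iterates.
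\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the main result}

Let $q$ be a power of a prime $p$. The group $\GL_n=\GL_n(\F_q)$ acts on $\F_q[x_1,\ldots,x_n]$ by $\sigma x_j=\sum_i\sigma_{ij}x_i$, and its invariants were determined by Dickson \cite{Dickson}. For each $m\ge0$ the action descends to the truncated algebra
\[
\Qcal_m(n)=\F_q[x_1,\ldots,x_n]/(x_1^{q^m},\ldots,x_n^{q^m}),
\]
where there are new invariants that do not lift to invariant polynomials. Guided by an analogy with $q$-Catalan numbers and parking spaces, Lewis, Reiner and Stanton \cite{LRS} conjectured the Hilbert series of the invariants of every parabolic subgroup. For the Borel subgroup $\B_n$ of upper triangular matrices, their formula reads
\begin{equation}\label{LRS}
C_{n,m}(t)=\sum_{\beta\in\{0,1\}^n,\ |\beta|\le m}t^{e(m,\beta)}\prod_{s=0}^{|\beta|-1}\frac{1-t^{q^m-q^s}}{1-t^{q^{s+1}-q^s}},
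\qquad
e(m,\beta)=\sum_{i:\,\beta_i=0}(q^m-q^{\beta_1+\cdots+\beta_i}).
\end{equation}
Here $|\beta|=\beta_1+\cdots+\beta_n$, and the product is a $(q,t)$-multinomial coefficient of Reiner and Stanton \cite{RS}.

After partial results of Goyal \cite{Goyal} and a variant due to Drescher and Shepler \cite{DS}, Ha, Hai and Nghia \cite{HHN} established \eqref{LRS} by finding an explicit basis of $\Qcal_m(n)^{\B_n}$. They went on to treat all parabolic subgroups in rank at most three \cite{HHN2}, and Hoang \cite{Hoang} adapted their method to the unipotent subgroup over a prime field. The purpose of this paper is to give a simpler proof of the basis theorem of \cite{HHN}, for all $q$, $m$ and $n$.

We first recall the construction. It is convenient to have infinitely many variables, so let $S=\F_q[x_1,x_2,\ldots]$ and let $K$ be its field of fractions. For $r\ge1$, let $\partial_r$ be the endomorphism of $K$ that skips the variable $x_r$:
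\[
\partial_rf=f(x_1,\ldots,x_{r-1},x_{r+1},x_{r+2},\ldots).
\]
Put $L_a=\det(x_j^{q^{i-1}})_{1\le i,j\le a}$, with $L_0=1$, and $[a]_q=(q^a-1)/(q-1)$.

\begin{definition}[\cite{HHN}]\label{def-delta}
For $a\ge1$, $b\ge0$ and $f\in K$, set
\[
\delta_{a;b}f=\frac1{L_a}
\begin{vmatrix}
x_1&\cdots&x_a\\
\vdots&&\vdots\\
x_1^{q^{a-2}}&\cdots&x_a^{q^{a-2}}\\
x_1^{q^b}\partial_1f&\cdots&x_a^{q^b}\partial_af
\end{vmatrix},
\qquad D_a=\delta_{a;a}(1).
\]
For sequences $I=(i_1,\ldots,i_k)$ and $J=(j_1,\ldots,j_k)$ of non-negative integers, set
\[
Y_b(I;J)=\delta_{1;b}^{i_1}\Big(D_1^{j_1}\,\delta_{2;b}^{i_2}\big(D_2^{j_2}\cdots\delta_{k;b}^{i_k}(D_k^{j_k})\cdots\big)\Big),
\qquad \Phi Y_b(I;J)=Y_{b+1}(0,I;0,J).
\]
\end{definition}

Thus $\delta_{1;b}f=x_1^{q^b-1}\partial_1f$ and $D_1=x_1^{q-1}$. The function $Y_b(I;J)$ is homogeneous and involves only the first $k+i_1+\cdots+i_k$ variables. The operation $\Phi$ acts on the expression defining it, by raising every subscript by one.

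\begin{definition}[\cite{HHN}]\label{def-B}
For $m\ge0$ and $n\ge1$, let $\Bcal_m(n)$ be the family of all $Y_m(I;J)$ with $1\le k\le\min(n,m+1)$ and
\[
i_1+\cdots+i_k=n-k,\qquad j_s<[m-s+1]_q\ \text{ for } s<k,\qquad j_k\le[m-k+1]_q.
\]
\end{definition}

In particular $\Bcal_0(n)=\{1\}$ and $\Bcal_m(1)=\{D_1^j\mid 0\le j\le[m]_q\}$. Suppose $m\ge1$ and $n\ge2$. If $i_1>0$, lowering $i_1$ by one gives the conditions for $\Bcal_m(n-1)$. If $i_1=0$, then $k\ge2$, and deleting $i_1$ and $j_1$ gives the conditions for $\Bcal_{m-1}(n-1)$. Hence
\begin{equation}\label{recursion}
\Bcal_m(n)=\{\delta_{1;m}Y\mid Y\in\Bcal_m(n-1)\}\sqcup\{D_1^j\,\Phi Y\mid 0\le j<[m]_q,\ Y\in\Bcal_{m-1}(n-1)\},
\end{equation}
which is the recursive form of the definition used in \cite{HHN}.

\begin{thm}[{Ha--Hai--Nghia \cite[Theorem 1.6]{HHN}}]\label{main}
For all $m\ge0$ and $n\ge1$, the members of $\Bcal_m(n)$ are polynomials, and their classes form an $\F_q$-basis of $\Qcal_m(n)^{\B_n}$.
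\end{thm}

\begin{cor}[\cite{HHN}]\label{hilbert}
The Hilbert series of $\Qcal_m(n)^{\B_n}$ is $C_{n,m}(t)$.
\end{cor}

\begin{example}
For $m\ge1$, the family $\Bcal_m(2)$ consists of the monomials $x_1^{q^m-1}x_2^{(q-1)j}$ with $j\le[m]_q$ and the products $D_1^{j_1}D_2^{j_2}$ with $j_1<[m]_q$ and $j_2\le[m-1]_q$. In higher rank one meets nested quotients such as $\delta_{3;m}^2(D_3^j)$, for which it is not apparent that the denominators cancel.
\end{example}

In \cite[\S\S2--3]{HHN} the cancellation is proved in four steps: a closed formula for the powers of $\delta$, an expansion of mixed composites in terms of auxiliary operators, an analysis of the poles of weighted shuffle products, and an induction on a larger class of expressions. We replace all four by the following argument, in which $b$ is fixed and omitted. A column operation shows that if $f$ and $\delta_{a+1}f$ are polynomials, then so is $\delta_af$. Now suppose that $\delta_af$ is a polynomial. Then $\delta_{a+1}(\delta_af)$ is one too, because it is zero, and therefore so is $\delta_a(\delta_af)$. Thus polynomiality passes by itself from each step of the construction to the next.

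Several ingredients come from earlier work. The identity $\delta_{a+1}\delta_a=0$ is stated in \cite[\S8]{HHN} for functions of $a-1$ variables. There it is derived from the expansion of composites and plays no part in the basis theorem; we prove it directly, for all functions. A relation among columns is used in \cite[\S2]{HHN2} to show that $\delta_3$ sends $\GL_2$-invariants to polynomials, and the set of polynomials that remain polynomial under $\delta$ is studied in \cite[Chapter 2]{Hoang}. The notion of invariance in \S\ref{invariance} and the induction on the lowest power of $x_1$ in \S\ref{proof} are those of \cite[\S\S4--5]{HHN}. What is new is the argument of the preceding paragraph, together with a term-by-term proof of invariance that needs no determinant computation. No result of these papers is assumed in the proof of Theorem \ref{main}.

The paper is organized as follows. In \S\ref{delta} we expand $\delta$ and prove the identity above. Polynomiality is proved in \S\ref{polynomiality} and invariance in \S\ref{invariance}. We complete the proof of Theorem \ref{main} in \S\ref{proof} and deduce Corollary \ref{hilbert} in \S\ref{series}.

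\section{The operator $\delta$}\label{delta}

This section collects the formulas for $\delta$ that we need. Until the end of \S\ref{invariance} we fix $b\ge0$ and write $\delta_a$ for $\delta_{a;b}$.

Let $W_a$ be the $\F_q$-span of $x_1,\ldots,x_a$. For $1\le r\le a$, let $W_{a,r}$ be the span of the same variables with $x_r$ left out, and put
\[
V_{a,r}=\prod_{w\in W_{a,r}}(x_r+w).
\]
As a polynomial in $x_r$, the determinant $L_a$ has degree $q^{a-1}$ and leading coefficient $(-1)^{a-r}\partial_rL_{a-1}$, and it vanishes on $W_{a,r}$. This gives Moore's factorization \cite{Moore}
\[
L_a=(-1)^{a-r}\,(\partial_rL_{a-1})\,V_{a,r}.
\]
By induction, $L_a$ is a product of linear forms, exactly one from each line of $W_a$. Expanding the determinant of Definition \ref{def-delta} along its last row, and then using the factorization, we obtain
\begin{align}
L_a\,\delta_af&=\sum_{r=1}^a(-1)^{a-r}x_r^{q^b}\,\partial_r(L_{a-1}f),\label{alternating}\\
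\delta_af&=\sum_{r=1}^a\frac{x_r^{q^b}\,\partial_rf}{V_{a,r}}.\label{fractions}
\end{align}
Formula \eqref{alternating} has the shape of a simplicial coboundary, and the usual cancellation applies.

\begin{lem}\label{square}
For all $a\ge1$ and $f\in K$, we have $\delta_{a+1}\delta_af=0$.
\end{lem}

\begin{proof}
Put $g=L_{a-1}f$. Two applications of \eqref{alternating} give
\[
L_{a+1}\,\delta_{a+1}\delta_af=\sum_{r=1}^{a+1}\sum_{s=1}^a(-1)^{r+s+1}x_r^{q^b}\,\partial_r\big(x_s^{q^b}\partial_sg\big).
\]
For $1\le u<v\le a+1$, the terms with $(r,s)=(v,u)$ and $(r,s)=(u,v-1)$ are both
\[
\pm\,(x_ux_v)^{q^b}g(x_1,\ldots,\widehat{x_u},\ldots,\widehat{x_v},\ldots),
\]
with opposite signs. Every term belongs to exactly one such pair.
\end{proof}

\section{Polynomiality of $Y$}\label{polynomiality}

We now study the spaces
\[
\Pcal_a=\{f\in S\mid\delta_af\in S\}.
\]
For a linear form $\omega=\sum_r\lambda_rx_r$ and $f\in S$, put
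\[
R_\omega(f)=\sum_r\lambda_r\,x_r^{q^b}\,\partial_rf.
\]
The point of the next lemma is that this expression does not depend on $a$.

\begin{lem}\label{criterion}
A polynomial $f$ lies in $\Pcal_a$ if and only if $\omega$ divides $R_\omega(f)$ for every nonzero $\omega\in W_a$.
\end{lem}

\begin{proof}
Let $N=L_a\delta_af$ be the determinant in Definition \ref{def-delta}. Since $L_a$ has one simple factor for each line of $W_a$, we have $f\in\Pcal_a$ if and only if every nonzero $\omega=\sum_s\lambda_sx_s\in W_a$ divides $N$. Choose $r$ with $\lambda_r\ne0$, and replace the $r$th column of $N$ by the combination of all the columns with coefficients $\lambda_s$. The new column has entries $\omega,\omega^q,\ldots,\omega^{q^{a-2}},R_\omega(f)$, so
\[
\lambda_rN\equiv\pm R_\omega(f)\,\partial_rL_{a-1}\pmod\omega.
\]
The polynomial $\partial_rL_{a-1}$ is nonzero and does not involve $x_r$, so it is prime to $\omega$. Hence $\omega$ divides $N$ if and only if it divides $R_\omega(f)$.
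\end{proof}

\begin{prop}\label{closure}
For every $a\ge1$:
\begin{enumerate}
\item $1\in\Pcal_a$;
\item $\Pcal_{a+1}\subset\Pcal_a$;
\item $\delta_a\Pcal_a\subset\Pcal_a$;
\item $u\Pcal_a\subset\Pcal_a$ whenever $u\in S$ is invariant under $\GL_{a-1}$ acting on $x_1,\ldots,x_{a-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (1) and (2) follow from Lemma \ref{criterion}, because $R_\omega(1)=\omega^{q^b}$ and $W_a\subset W_{a+1}$.

For (3), let $f\in\Pcal_a$. Then $\delta_af$ is a polynomial and $\delta_{a+1}(\delta_af)=0$ by Lemma \ref{square}. Thus $\delta_af\in\Pcal_{a+1}\subset\Pcal_a$.

For (4), let $f\in\Pcal_a$ and $0\ne\omega=\sum_r\lambda_rx_r\in W_a$. If $\lambda_r\ne0$, the first $a-1$ arguments of $\partial_ru$ give a basis of $W_a/\F_q\omega$, and the others are $x_{a+1},x_{a+2},\ldots$. By the invariance of $u$, all these $\partial_ru$ are congruent modulo $\omega$ to one polynomial $u'$. Hence $R_\omega(uf)\equiv u'R_\omega(f)\equiv0\pmod\omega$, and Lemma \ref{criterion} applies.
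\end{proof}

By part (1) with $b=a$, the function $D_a$ is a polynomial. It is $\GL_a$-invariant, since $\sigma\in\GL_a$ multiplies both determinants defining it by $\det\sigma$. So part (4) applies to $u=D_a$.

\begin{cor}\label{poly}
Start from $1$ and apply a sequence of operations $f\mapsto D_af$ and $f\mapsto\delta_af$ in which the index $a$ never increases. Then every function obtained along the way is a polynomial. In particular, $Y_b(I;J)$ is a polynomial for all $I$ and $J$.
\end{cor}

\begin{proof}
By Proposition \ref{closure}, we start in every $\Pcal_a$, the operations of index $a$ preserve $\Pcal_a$, and $\Pcal_a$ is contained in each space of smaller index.
\end{proof}

\section{Invariance of $Y$}\label{invariance}

In this section we show that $\delta_a$ preserves a strong form of Borel invariance. For $i<j$, let $\tau_{ij}$ be the substitution $x_j\mapsto x_j+x_i$ that fixes the other variables.

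\begin{definition}
A polynomial $f\in S$ is \emph{$b$-invariant} if it is unchanged when any variable is multiplied by an element of $\F_q^\times$, and $\tau_{ij}f-f\in x_i^{q^b}S$ for all $i<j$.
\end{definition}

The $b$-invariant polynomials form a subring of $S$. It contains each $D_a$, which is fixed by all these substitutions.

Let $\Ocal_i\subset K$ be the ring of fractions with denominator prime to $x_i$. If $r\ne i$, then $V_{a,r}$ is a unit of $\Ocal_i$, whereas $V_{a,i}$ (for $i\le a$) is $x_i$ times a unit. So \eqref{fractions} gives, for $f\in S$,
\begin{equation}\label{local}
\delta_{a;b}f\equiv\sum_{r\le a,\ r\ne i}\frac{x_r^{q^b}\,\partial_rf}{V_{a,r}}\pmod{x_i^{q^b-1}\Ocal_i}.
\end{equation}

\begin{prop}\label{preserve}
If $f\in\Pcal_a$ is $b$-invariant, then so is $\delta_af$.
\end{prop}

\begin{proof}
Multiplying $x_i$ by $c\in\F_q^\times$ fixes each term of \eqref{fractions}: it fixes $\partial_rf$, and it multiplies both $x_r^{q^b}$ and $V_{a,r}$ by $c$ if $r=i$ and by $1$ otherwise.

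Now let $\tau=\tau_{ij}$ and consider the ring
\[
A=\{h\in\Ocal_i\mid\tau h-h\in x_i^{q^b}\Ocal_i\}.
\]
As $S\cap x_i^{q^b}\Ocal_i=x_i^{q^b}S$, it suffices to prove $\delta_af\in A$. Since $\tau$ fixes $x_i$ and acts trivially on $\Ocal_i/x_i\Ocal_i$, the ring $A$ contains $x_i^{q^b-1}\Ocal_i$. By \eqref{local}, we need only check that it contains $x_r^{q^b}$, $\partial_rf$ and $1/V_{a,r}$ for $r\le a$, $r\ne i$.
\begin{itemize}
\item The difference $\tau x_r^{q^b}-x_r^{q^b}$ is $0$ or $x_i^{q^b}$.
\item If $r=j$, then $\partial_rf$ does not involve $x_j$. Otherwise $x_i$ and $x_j$ both occur among its arguments, in this order, and the $b$-invariance of $f$ applies.
\item The product $V_{a,r}$ is fixed by $\tau$. This is clear if $j>a$. If $j\le a$, then $x_i\in W_{a,r}$, so $\tau$ permutes the set $x_r+W_{a,r}$.\qedhere
\end{itemize}
\end{proof}

\begin{cor}\label{inv}
Every member of $\Bcal_m(n)$ defines an element of $\Qcal_m(n)^{\B_n}$.
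\end{cor}

\begin{proof}
By Corollary \ref{poly} and Proposition \ref{preserve} with $b=m$, each step in the construction of $Y_m(I;J)$ produces an $m$-invariant polynomial. The diagonal matrices and the $\tau_{ij}$ with $i<j\le n$ generate $\B_n$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

It remains to compare $\Bcal_m(n)$ with an arbitrary invariant, which we do by looking at the lowest power of $x_1$. The first lemma computes the constant term of $\Phi Y$. Let $\rho\colon\Ocal_1\to K$ be the ring homomorphism $\rho f=f(0,x_1,x_2,\ldots)$.

\begin{lem}\label{frobenius}
For $Y=Y_b(I;J)$, we have $\rho(\Phi Y)=Y^q$.
\end{lem}

\begin{proof}
We have $\rho\,\partial_{r+1}=\partial_r\rho$ on $S$. Also $\rho V_{a+1,r+1}=V_{a,r}^q$, because $\rho$ maps $W_{a+1,r+1}$ onto $W_{a,r}$ with fibres of size $q$. So if $f,g\in S$ and $\rho f=g^q$, then \eqref{local} with $i=1$ gives
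\[
\rho(\delta_{a+1;b+1}f)=\sum_{r=1}^a\frac{x_r^{q^{b+1}}(\partial_rg)^q}{V_{a,r}^q}=(\delta_{a;b}\,g)^q.
\]
Taking $f=g=1$ and $b=a$ yields $\rho D_{a+1}=D_a^q$. The relation $\rho f=g^q$ is therefore preserved by corresponding steps in the constructions of $\Phi Y$ and $Y$, all of which produce polynomials by Corollary \ref{poly}.
\end{proof}

Let $m\ge1$ and $n\ge2$. The map $g\mapsto g^q$ from $\Qcal_{m-1}(n-1)$ to $\Qcal_m(n-1)$ is $\F_q$-linear, injective and $\GL_{n-1}$-equivariant. Its image is spanned by the monomials whose exponents are all divisible by $q$.

Invariance under scaling $x_1$ shows that every $F\in\Qcal_m(n)^{\B_n}$ has a unique expression
\[
F=\sum_{j=0}^{[m]_q}x_1^{(q-1)j}F_j(x_2,\ldots,x_n),\qquad F_j\in\Qcal_m(n-1).
\]
Let $M_j$ be the space of those $F$ with $F_0=\cdots=F_{j-1}=0$. These spaces decrease from $M_0=\Qcal_m(n)^{\B_n}$ to $M_{[m]_q+1}=0$. Put
\[
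E_j=\begin{cases}
\{g^q\mid g\in\Qcal_{m-1}(n-1)^{\B_{n-1}}\}&\text{if }0\le j<[m]_q,\\
\Qcal_m(n-1)^{\B_{n-1}}&\text{if }j=[m]_q.
\end{cases}
\]

\begin{lem}\label{lowest}
The map $F\mapsto F_j$ embeds $M_j/M_{j+1}$ in $E_j$.
\end{lem}

\begin{proof}
The kernel of this map on $M_j$ is $M_{j+1}$. Let $F\in M_j$ and $f=F_j(x_2,\ldots,x_n)$. The copy of $\B_{n-1}$ acting on $x_2,\ldots,x_n$ fixes $F$, and hence fixes $f$. This settles the case $j=[m]_q$. For $j<[m]_q$, it remains to show that all exponents in $f$ are divisible by $q$.

Put $e=(q-1)j$, so that $e+q\le q^m$, and let $2\le k\le n$. The difference $F-x_1^ef$ is divisible by $x_1^{e+q-1}$, so $\tau_{1k}$ fixes it modulo $x_1^{e+q}$. As $\tau_{1k}F=F$, we get
\[
x_1^e(\tau_{1k}f-f)\equiv0\pmod{x_1^{e+q}}.
\]
Thus the coefficient of $x_1^s$ in $\tau_{1k}f$ vanishes for $0<s<q$. That coefficient is obtained from $f$ by replacing each $x_k^d$ with $\binom ds x_k^{d-s}$, and distinct monomials cannot cancel. So every exponent $d>0$ of $x_k$ in $f$ satisfies $\binom ds\equiv0\pmod p$ for $0<s<q$. If $s$ is the largest power of $p$ dividing $d$, then $\binom ds\equiv d/s\not\equiv0\pmod p$. Hence this $s$ is at least $q$, and $q$ divides $d$.
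\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollaries \ref{poly} and \ref{inv}, the members of $\Bcal_m(n)$ are polynomials whose classes are invariant. They form a basis when $m=0$, since $\Qcal_0(n)=\F_q$. They also do when $n=1$, where the invariants are spanned by the powers of $x_1^{q-1}$.

Let $m\ge1$ and $n\ge2$, and argue by induction on $n$, using \eqref{recursion}. For $j<[m]_q$ and $Y\in\Bcal_{m-1}(n-1)$, the element $F=D_1^j\,\Phi Y$ lies in $M_j$, and $F_j=Y^q$ by Lemma \ref{frobenius}. For $j=[m]_q$ and $Y\in\Bcal_m(n-1)$, the element $F=\delta_{1;m}Y$ lies in $M_j$, and $F_j=Y$. In both cases the inductive hypothesis says that, as $Y$ varies, these $F_j$ form a basis of $E_j$. By Lemma \ref{lowest}, the elements $F$ then give a basis of $M_j/M_{j+1}$. Taken together over all $j$, they form a basis of $M_0=\Qcal_m(n)^{\B_n}$.
\end{proof}

\section{The Hilbert series}\label{series}

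We finish by recovering the formula of Lewis, Reiner and Stanton, through the same recursion as in \cite[\S6]{HHN}.

\begin{proof}[Proof of Corollary \ref{hilbert}]
Let $H_{n,m}(t)$ be the Hilbert series of $\Qcal_m(n)^{\B_n}$. It equals $C_{n,m}(t)$ when $m=0$ or $n=1$, by inspection. For $m\ge1$ and $n\ge2$, we have just shown that $F\mapsto F_j$ is an isomorphism $M_j/M_{j+1}\to E_j$. It lowers degrees by $(q-1)j$, so
\[
H_{n,m}(t)=t^{q^m-1}H_{n-1,m}(t)+\frac{1-t^{q^m-1}}{1-t^{q-1}}\,H_{n-1,m-1}(t^q).
\]
The series $C_{n,m}(t)$ obeys the same relation. Indeed, $e(m,(0,\beta'))=q^m-1+e(m,\beta')$, so the terms of \eqref{LRS} with $\beta_1=0$ add up to $t^{q^m-1}C_{n-1,m}(t)$. For $\beta=(1,\beta')$ we have $e(m,\beta)=q\,e(m-1,\beta')$. The factor with $s=0$ is then $(1-t^{q^m-1})/(1-t^{q-1})$, and the other factors are those for $m-1$ and $\beta'$ with $t$ replaced by $t^q$.
\end{proof}

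\begin{rmk}
If only the Hilbert series is wanted, the operator $\delta$ can be avoided. Lemma \ref{lowest} and the recursion for $C_{n,m}$ give $H_{n,m}(t)\le C_{n,m}(t)$ coefficientwise. The bound $H_{n,m}(1)\ge C_{n,m}(1)$ of \cite[Proposition 3.1]{HHN2}, which is implicit in \cite[\S6]{LRS}, then forces equality. This argument does not produce the basis.
\end{rmk}

\begin{thebibliography}{9}

\bibitem{Dickson}
L.~E. Dickson, \emph{A fundamental system of invariants of the general modular linear group with a solution of the form problem}, Trans. Amer. Math. Soc. \textbf{12} (1911), 75--98.

\bibitem{DS}
C.~Drescher and A.~V. Shepler, \emph{Invariants of polynomials mod Frobenius powers}, arXiv:1908.05259.

\bibitem{Goyal}
P.~Goyal, \emph{Invariant theory of finite general linear groups modulo Frobenius powers}, arXiv:1701.06329.

\bibitem{HHN}
L.~M. Ha, N.~D.~H. Hai and N.~V. Nghia, \emph{A proof of the Lewis-Reiner-Stanton conjecture for the Borel subgroup}, arXiv:2407.14339.

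\bibitem{HHN2}
L.~M. Ha, N.~D.~H. Hai and N.~V. Nghia, \emph{On modular invariants of the truncated polynomial rings in low ranks}, arXiv:2408.16250.

\bibitem{Hoang}
L.~X. Hoang, \emph{On modular invariants of truncated polynomial rings}, thesis, VNU University of Science, Hanoi, 2025, arXiv:2605.30397.

\bibitem{LRS}
J.~B. Lewis, V.~Reiner and D.~Stanton, \emph{Invariants of $\GL_n(\F_q)$ in polynomials modulo Frobenius powers}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{147} (2017), 831--873.

\bibitem{Moore}
E.~H. Moore, \emph{A two-fold generalization of Fermat's theorem}, Bull. Amer. Math. Soc. \textbf{2} (1896), 189--199.

\bibitem{RS}
V.~Reiner and D.~Stanton, \emph{$(q,t)$-analogues and $\GL_n(\F_q)$}, J. Algebraic Combin. \textbf{31} (2010), 411--454.

\end{thebibliography}

\end{document}
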